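\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Globally rigid graphs in analytic normed planes]{A short proof of the characterisation of globally rigid graphs in analytic normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework in a normed plane is globally rigid if its edge lengths determine it up to an isometry of the plane. Dewar, Hewetson and Nixon proved that, for a non-Euclidean norm which is analytic away from the origin, a graph has a non-empty open set of globally rigid placements if and only if it is 2-connected and redundantly rigid. We give a short, self-contained proof of their theorem. It replaces their recursive construction by one degree count and one geometric statement about distances to three points. The proof also shows that almost every placement of such a graph is globally rigid, so global rigidity is a generic property in every analytic normed plane.
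\end{abstract}

\maketitle

\section{Introduction}

A \emph{bar-joint framework} $(G,p)$ in a normed space $X$ is a finite simple graph $G=(V,E)$ together with a \emph{placement} $p\in X^V$ of its vertices. It is \emph{globally rigid} if every placement with the same edge lengths is the image of $p$ under an isometry of $X$. In the Euclidean plane, the graphs whose generic frameworks are globally rigid were determined through the work of Hendrickson \cite{Hen}, Connelly \cite{Con}, and Jackson and Jord\'an \cite{JJ}.

For other norms, local rigidity was characterised in $\ell_p$-planes by Kitson and Power \cite{KP} and in all non-Euclidean normed planes by Dewar \cite{Dew}. The study of global rigidity was begun by Dewar and Nixon \cite{DN} for \emph{analytic} normed planes, meaning non-Euclidean planes whose norm is real analytic away from $0$. In this setting a graph is called \emph{globally rigid} if its set of globally rigid placements has non-empty interior. Dewar, Hewetson and Nixon obtained the following characterisation. (Redundant rigidity is defined in Section \ref{subsec:defs}.)

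\begin{thm}[\cite{DHN}]\label{thm:DHN}
A graph with at least two vertices is globally rigid in an analytic normed plane $X$ if and only if it is 2-connected and redundantly rigid in $X$.
\end{thm}

Their proof of sufficiency builds every such graph from two base graphs by three operations. This takes a long analysis of ear decompositions and small separations, which rests on earlier constructions of circuits \cite{JN,Nix}. Separate geometric arguments then handle the base graphs \cite{DN}, vertex splitting \cite{DHNc} and $K_4^-$-extensions \cite{DHN}. We use none of these results, and we prove a stronger statement.

\begin{thm}\label{thm:main}
Let $X$ be an analytic normed plane and let $G=(V,E)$ be a graph with $|V|\geq 2$.
\begin{enumerate}[(i)]
\item If $G$ is 2-connected and redundantly rigid in $X$, then the globally rigid placements of $G$ contain an open subset of $X^V$ whose complement has measure zero.
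\item Otherwise, the globally rigid placements of $G$ form a set of measure zero.
\end{enumerate}
\end{thm}

Thus global rigidity in $X$ is a generic property, as it is in Euclidean spaces \cite{GHT}. This was left open in \cite{DHN}. Sugiyama and Tanigawa \cite{ST} proved it for $\ell_p$-planes with $p\geq 4$ even, by combining algebraic geometry with the recursive construction of \cite{DHN}. We know of no earlier proof for general analytic norms.

The proof of (i) uses the two hypotheses one after the other. For almost every $p$, any placement with the same edge lengths is the value at $p$ of a local analytic map $\Phi$ that preserves all edge lengths. Consider the edges whose vectors $\Phi$ transforms by a fixed linear isometry, and treat the components they form as bodies that can be translated. If there is more than one body, redundant rigidity gives a dependence among the edges between bodies, and a minimal dependence meets some body in exactly three edges. Sliding that body shows that $\Phi$ acts isometrically on these edges too, a contradiction. So $\Phi$ acts isometrically on each edge of a spanning tree. Finally, 2-connectivity forces all these isometries to agree.

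Several ingredients have precedents. Comparing whole neighbourhoods of equivalent placements is an idea of Connelly \cite{Con}. Jackson, Jord\'an and Szabadka \cite{JJS} showed in the Euclidean plane that a redundant vertex of degree three determines the distances between its neighbours. Tanigawa \cite{Tan} used a result of that kind to shorten the proof of the Jackson--Jord\'an theorem, and he treated body-bar frameworks by repeatedly merging bodies. Our proof of (ii) follows Hendrickson \cite{Hen} and \cite[Section 3]{DHN}. The new steps are Propositions \ref{prop:three} and \ref{prop:connected}, and their use in Theorem \ref{thm:linear}.

The paper is arranged as follows. Section \ref{sec:background} fixes notation and proves two lemmas on regular placements. Section \ref{sec:necessary} deals with necessity. Section \ref{sec:three} contains the geometric statement, and Section \ref{sec:maps} applies it to length-preserving maps. In Section \ref{sec:proof} we deduce the main theorem and its formulation in terms of spanning trees.

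\section{Rigidity theory in analytic normed planes}\label{sec:background}

A set is \emph{null} if it has Lebesgue measure zero, and \emph{conull} if its complement is null. We often use the fact that a real analytic function on a connected open subset of $\R^m$ either vanishes identically or has a null zero set (see \cite{Mit}).

\subsection{Geometry of the plane}

Throughout, $X$ is an analytic normed plane and $\Gamma$ is its group of linear isometries. By the Mazur--Ulam theorem (see \cite{Tho}), each isometry of $X$ is an element of $\Gamma$ followed by a translation. The group $\Gamma$ is finite. Indeed, it is compact, so it preserves an inner product, and an infinite closed subgroup of $O(2)$ contains all rotations, which would make $X$ Euclidean.

The norm is strictly convex \cite[Lemma 3.1]{DN}: if it were equal to $1$ on a segment, then by analyticity it would be equal to $1$ on a whole line. For $x\neq 0$ let $\varphi_x\in X^*$ be the derivative of the norm at $x$. Then $\varphi_{-x}=-\varphi_x$, and strict convexity gives the following standard facts for non-zero $x,z\in X$.
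\begin{enumerate}
\item[(N1)] $\varphi_x(z)\leq \|z\|$, with equality exactly when $z$ is a positive multiple of $x$.
\item[(N2)] $\varphi_x$ and $\varphi_z$ are linearly dependent exactly when $x$ and $z$ are.
\end{enumerate}

\subsection{Frameworks and rigidity}\label{subsec:defs}

Let $G=(V,E)$ be a graph with $n\geq 2$ vertices. Translations play no role, so we regard placements as elements of the vector space
\[
\C:=X^V/\{\text{constant placements}\},\qquad \dim\C=2n-2 .
\]
A subset of $\C$ is open, or null, exactly when its preimage in $X^V$ is. For $B\subseteq V$ and $x\in X$, let $x^B\in\C$ be the placement equal to $x$ on $B$ and to $0$ elsewhere.

Orient the edges arbitrarily. For $e=uv$ put $p_e:=p_u-p_v$ and $\ell_e(p):=\|p_e\|$. The \emph{rigidity map} is $f_G:=(\ell_e)_{e\in E}:\C\to\R^E$. It is proper when $G$ is connected. Placements $p$ and $q$ are \emph{equivalent} if $f_G(p)=f_G(q)$. Thus $(G,p)$ is globally rigid exactly when every equivalent placement lies in the finite set $\Gamma p$.

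The set $\C_G:=\{p\in\C: p_e\neq 0\text{ for all }e\in E\}$ is the complement of finitely many subspaces of codimension two, so it is open, connected and conull. On it $f_G$ is analytic, and
\[
d\ell_e(p)(w)=\varphi_{p_e}(w_e)\qquad (w\in\C).
\]
Let $r(G)$ be the maximum rank of $df_G(p)$ over $p\in\C_G$, and call $p\in\C_G$ \emph{regular} if it attains this rank. The minors of $df_G$ are analytic, so the regular placements form an open conull set. If $G$ has $c$ components then $r(G)\leq 2n-2c$.

Since $\Gamma$ is finite, the only trivial infinitesimal motions are translations. Accordingly, for $p\in\C_G$ the framework $(G,p)$ is \emph{infinitesimally rigid} if $df_G(p)$ is injective, and $G$ is \emph{rigid} if $r(G)=2n-2$. The graph $G$ is \emph{redundantly rigid} if some $p\in\C_G$ makes $(G-e,p)$ infinitesimally rigid for all $e\in E$. As regular placements are conull, this just says that every $G-e$ is rigid. These definitions agree with those of \cite{DHN}, where the use of squared lengths only rescales the rows of $df_G$.

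\subsection{Regular placements}

A \emph{length-preserving map} of $G$ is an analytic diffeomorphism $\Phi:O\to O'$ between non-empty connected open subsets of $\C_G$ such that $f_G\circ\Phi=f_G$ on $O$. Part (i) of the next lemma is in \cite[Proposition 3.6]{DN}, and part (ii) is an analytic counterpart of \cite[Proposition 3.3]{Con}.

\begin{lem}\label{lem:sard}
Let $G$ be a graph with at least one edge. For almost every $p\in\C_G$, every placement $q$ equivalent to $p$ has the following properties.
\begin{enumerate}[(i)]
\item $q$ is regular.
\item If $G$ is rigid, then $q=\Phi(p)$ for some length-preserving map $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r:=r(G)$. Choose $r$ edges whose differentials are independent at some point of $\C_G$, and let $f_0:\C_G\to\R^r$ list their lengths. The set $R$ on which $f_0$ is a submersion is open and conull. Hence the preimage under $f_0$ of a null set is null. By Sard's theorem the set $Z_0:=f_0(\C_G\sm R)$ is null. If $f_0(p)\notin Z_0$, then every placement equivalent to $p$ lies in $R$ and so is regular. This proves (i).

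If $G$ is rigid then $f_0$ is a local diffeomorphism on $R$. Cover $R$ by countably many open sets $U_i\subseteq R$ such that $f_0$ maps $U_i$ diffeomorphically onto an open ball $D_i$, with analytic inverse $s_i$. For each pair $i,j$, the analytic maps $f_G\circ s_i$ and $f_G\circ s_j$ agree either on all of the convex set $D_i\cap D_j$ or only on a null subset of it. Let $Z$ be the union of $Z_0$ and all these null subsets. Almost every $p$ satisfies $f_0(p)\notin Z$.

Take such a $p$ and an equivalent placement $q$, say $p\in U_i$ and $q\in U_j$. Then $f_G\circ s_i$ and $f_G\circ s_j$ agree at $f_0(p)=f_0(q)$, and hence on all of $D_i\cap D_j$. So $\Phi:=s_j\circ f_0$ is a length-preserving map on $s_i(D_i\cap D_j)$, and $\Phi(p)=q$.
\end{proof}

The second lemma is due to Connelly and Whiteley \cite{CW} in Euclidean spaces, and to Dewar and Nixon \cite[Theorem 3.10]{DN} in our setting. We include the short proof.

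\begin{lem}\label{lem:open}
If $(G,p)$ is infinitesimally rigid and globally rigid, then $(G,p')$ is globally rigid for all $p'$ sufficiently close to $p$.
\end{lem}

\begin{proof}
The map $f_G$ is injective on some open neighbourhood $U$ of $p$. It is proper, since a rigid graph is connected, so $f_G(\C\sm\Gamma U)$ is closed. This set does not contain $f_G(p)$, and hence does not contain $f_G(p')$ for $p'\in U$ close to $p$. Any placement equivalent to such a $p'$ therefore has the form $gq$ with $g\in\Gamma$ and $q\in U$. Injectivity gives $q=p'$.
\end{proof}

\section{Necessary conditions for global rigidity}\label{sec:necessary}

\begin{thm}\label{thm:necessary}
If $G$ has $n\geq 2$ vertices and is not both 2-connected and redundantly rigid, then its globally rigid placements form a null set.
\end{thm}

\begin{proof}
Suppose first that $G$ is not rigid. By the constant rank theorem, the fibre of $f_G$ through a regular placement $p$ is infinite, so it is not contained in $\Gamma p$. We may therefore assume that $G$ is rigid. Then $G$ is connected and $|E|\geq 2n-2$, so $n\geq 4$.

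Suppose next that $G$ has a cut vertex $v$. Split $V-v$ into non-empty sets $V_1,V_2$ with no edges between them, and pick $v_i\in V_i$. Normalise placements so that $p_v=0$. Negating $p$ on $V_2$ gives an equivalent placement. So if $(G,p)$ is globally rigid, then some $g\in\Gamma$ satisfies $gp_{v_1}=p_{v_1}$ and $gp_{v_2}=-p_{v_2}$. For each of the finitely many $g$ these equations define a proper subspace of $\C$, because $g$ cannot equal both $I$ and $-I$.

Finally, suppose that $G-e$ is not rigid for some edge $e$. Then $r(G-e)=2n-3$, so $G-e$ is connected. By Lemma \ref{lem:sard}(i), almost every $p$ is regular for $G$ and has the property that all points of
\[
Y:=\{q\in\C: f_{G-e}(q)=f_{G-e}(p)\}
\]
are regular for $G-e$. Fix such a $p$. Then $Y$ is a compact 1-manifold without boundary.

The group $\Gamma$ acts freely on $Y$. Indeed, if $q\in Y$ is fixed by some $g\neq I$, then all edge vectors of $q$ are multiples of one vector $x$. Their functionals are all $\pm\varphi_x$, so $df_{G-e}(q)$ has rank at most $n-1<2n-3$, a contradiction. Hence $Y/\Gamma$ is a disjoint union of circles, and $\ell_e$ descends to a continuous function on it.

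Since $df_G(p)$ is injective, $\ell_e$ has non-zero derivative along $Y$ at $p$. Thus $\ell_e-\ell_e(p)$ changes sign at the point $\Gamma p$ of $Y/\Gamma$. By the intermediate value theorem it vanishes at another point $\Gamma q$ of the same circle. Then $q$ is equivalent to $p$ and $q\notin\Gamma p$, so $(G,p)$ is not globally rigid.
\end{proof}

\section{Distances to three points}\label{sec:three}

The distances to two fixed points serve as coordinates on a half-plane. This familiar fact also underlies the generalised reflections of \cite{DN}. For $d>0$ define the open convex set
\[
\Delta_d:=\{(s,t)\in\R^2: |s-t|<d<s+t\}.
\]

\begin{lem}\label{lem:bipolar}
Let $a_1,a_2\in X$ be at distance $d>0$, and let $\HH$ be an open half-plane bounded by the line through them. Then $\sigma(x):=(\|x-a_1\|,\|x-a_2\|)$ defines an analytic diffeomorphism from $\HH$ onto $\Delta_d$.
\end{lem}

\begin{proof}
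By strict convexity $\sigma$ maps $\HH$ into $\Delta_d$, and by (N2) it is a local diffeomorphism there. The boundary line of $\HH$ is mapped outside $\Delta_d$, and $\sigma(x)\to\infty$ as $x\to\infty$. Hence $\sigma:\HH\to\Delta_d$ is proper, and so it is a covering map. As $\HH$ is connected and $\Delta_d$ is simply connected, it is a bijection.
\end{proof}

In these coordinates the distance to a third point is a function of two variables. We show that the germ of this function at a single point determines the whole configuration.

\begin{prop}\label{prop:three}
Let $a_0,\dots,a_3$ and $b_0,\dots,b_3$ be two quadruples in $X$, neither containing three collinear points, with $\|a_0-a_i\|=\|b_0-b_i\|$ for $i=1,2$. Suppose that for all $x$ near $a_0$ and all $y$ near $b_0$,
\begin{equation}\label{eq:three}
\|x-a_i\|=\|y-b_i\|\ \text{ for } i=1,2\quad\Longrightarrow\quad \|x-a_3\|=\|y-b_3\|.
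\end{equation}
Then some isometry of $X$ maps $a_i$ to $b_i$ for all $0\leq i\leq 3$.
\end{prop}

\begin{proof}
Let $d_a:=\|a_1-a_2\|$, let $\sigma_a(x):=(\|x-a_1\|,\|x-a_2\|)$, and let $\HH_a$ be the open half-plane containing $a_0$ that is bounded by the line through $a_1,a_2$. By Lemma \ref{lem:bipolar}, the formula
\[
\alpha(\sigma_a(x))=\|x-a_3\|\qquad (x\in\HH_a)
\]
defines a continuous function $\alpha$ on $\Delta_{d_a}$. It has at most one zero and is analytic elsewhere. Define $d_b,\sigma_b,\HH_b$ and $\beta$ in the same way from the second quadruple. By \eqref{eq:three}, $\alpha=\beta$ near the point $\sigma_a(a_0)=\sigma_b(b_0)$. An open convex subset of $\R^2$ stays connected when two points are removed, so
\begin{equation}\label{eq:alphabeta}
\alpha=\beta\quad\text{on }\Delta_{d_a}\cap\Delta_{d_b}.
\end{equation}

We first show that $d_a=d_b$. If not, we may assume by symmetry that $d_a>d_b$. The midpoint $m$ of $a_1$ and $a_2$ then has $\sigma_a(m)=(d_a/2,d_a/2)\in\Delta_{d_b}$. So \eqref{eq:alphabeta} gives
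\[
\|x-a_3\|=\beta(\sigma_a(x))\qquad\text{for all $x\in\HH_a$ near $m$.}
\]
By continuity both sides equal $\|m-a_3\|>0$ at $m$. Hence both are analytic near $m$, and their derivatives at $m$ agree. This makes $\varphi_{m-a_3}$ a linear combination of $\varphi_{m-a_1}$ and $\varphi_{m-a_2}=-\varphi_{m-a_1}$. By (N2) the points $a_1,a_2,a_3$ are collinear, a contradiction.

It follows that $\Psi:=\sigma_b^{-1}\circ\sigma_a:\HH_a\to\HH_b$ is well defined, and that
\[
\|\Psi(x)-b_i\|=\|x-a_i\|\qquad (x\in\HH_a,\ i=1,2,3).
\]
The required isometry will be the derivative of $\Psi$ at the boundary point $a_1$. Translate the two quadruples so that $a_1=b_1=0$. Then $\|\Psi(x)\|=\|x\|$. For $j=2,3$, letting $x\to 0$ gives $\|b_j\|=\|a_j\|$, and expanding to first order gives
\[
\varphi_{b_j}(\Psi(x))=\varphi_{a_j}(x)+o(\|x\|).
\]
By (N2), $\varphi_{b_2}$ and $\varphi_{b_3}$ form a basis of $X^*$. So there is a linear map $g:X\to X$ with $\varphi_{b_j}\circ g=\varphi_{a_j}$ for $j=2,3$, and
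\[
gx=\lim_{t\to 0^+}\Psi(tx)/t\qquad (x\in\HH_a).
\]
Thus $\|gx\|=\|x\|$ on $\HH_a$, and hence on the dense set $\HH_a\cup(-\HH_a)$. Therefore $g\in\Gamma$. Moreover $g(\HH_a)$ is an open set in the closure of $\HH_b$, so it lies in $\HH_b$.

For $j=2,3$ we have $\varphi_{b_j}(ga_j)=\varphi_{a_j}(a_j)=\|ga_j\|$ and $\|ga_j\|=\|b_j\|$, so $ga_j=b_j$ by (N1). Finally, $ga_0$ and $b_0$ both lie in $\HH_b$ and have the same distances to $b_1$ and $b_2$. By Lemma \ref{lem:bipolar} they are equal.
\end{proof}

\section{Length-preserving maps}\label{sec:maps}

A length-preserving map $\Phi:O\to O'$ of $G$ is \emph{isometric on} an edge $e$ if there is $g_e\in\Gamma$ such that $\Phi(p)_e=g_ep_e$ for all $p\in O$. This does not depend on the orientation of $e$.

\subsection{The role of redundancy}

\begin{prop}\label{prop:connected}
Let $G=(V,E)$ be a connected graph with $r(G-e)=r(G)$ for all $e\in E$, and let $\Phi:O\to O'$ be a length-preserving map of $G$. Then the set $F$ of edges on which $\Phi$ is isometric contains a spanning tree.
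\end{prop}

\begin{proof}
Suppose that $(V,F)$ is disconnected. Call the vertex sets of its components \emph{bodies}, and call an edge of $G$ a \emph{bar} if it joins two different bodies. There is at least one bar. Let
\[
W:=\{w\in\C: w_e=0\text{ for all }e\in F\}
\]
be the space of placements that are constant on each body. By the definition of $F$,
\begin{equation}\label{eq:W}
\Phi(p+w)\in\Phi(p)+W\qquad\text{whenever $w\in W$ and $p,p+w\in O$.}
\end{equation}

\smallskip
\noindent\emph{Step 1: finding a body of degree three.}
Say that a set $H$ of bars is \emph{dependent at} $p\in\C_G$ if the functionals $d\ell_e(p)|_W$, $e\in H$, are linearly dependent. By analyticity, $H$ is dependent either everywhere or only on a null set.

The set of all bars is dependent everywhere. To see this, fix a bar $e$. As $r(G-e)=r(G)$, for almost every $p$ the functional $d\ell_e(p)$ is a linear combination of those of the other edges, and the functionals of edges inside bodies vanish on $W$.

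Let $H$ be a minimal set of bars that is dependent everywhere, and let $k$ be the number of bodies it meets. Its functionals depend only on the relative positions of these $k$ bodies, so they span a space of dimension at most $2k-2$. By minimality $|H|\leq 2k-1$. Hence some body $B$ meets exactly $m$ bars $e_1,\dots,e_m$ of $H$, where $1\leq m\leq 3$. Orient these bars so that $p_{e_i}=p_{u_i}-p_{v_i}$ with $v_i\in B$ and $u_i\notin B$.

The edges $e_1,\dots,e_m$ all join $B$ to $V\sm B$, so they do not form a triangle. Since $G$ is simple they form a forest, and so the linear map $p\mapsto(p_{e_1},\dots,p_{e_m})$ is onto $X^m$. As $\Phi$ is a diffeomorphism, almost every $p\in O$ therefore has the following properties, where $q:=\Phi(p)$.
\begin{enumerate}[(a)]
\item No three of $0,p_{e_1},\dots,p_{e_m}$ are collinear, and likewise for $q$.
\item Every proper subset of $H$ is independent at $q$.
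\end{enumerate}
Fix such a $p$. By (b) there is a relation $\sum_{e\in H}\omega_e\,d\ell_e(q)|_W=0$ in which every $\omega_e$ is non-zero. Evaluating it on the vectors $x^B\in W$ gives $\sum_{i=1}^m\omega_{e_i}\varphi_{q_{e_i}}=0$. By (a) and (N2), this forces $m=3$.

\smallskip
\noindent\emph{Step 2: sliding the body.}
By (b), the functions $\ell_e$ with $e\in H-e_3$ extend to a coordinate system on a neighbourhood $N$ of $q$ in the affine space $q+W$. We take $N\subseteq \C_G$ to be a box in these coordinates. As $H$ is dependent throughout $N$, the partial derivatives of $\ell_{e_3}$ with respect to the remaining coordinates vanish. Hence two placements in $N$ with the same lengths on $H-e_3$ also give $e_3$ the same length.

Let $x,y\in X$ be small. Then $q+y^B$ lies in $N$, and by \eqref{eq:W} so does $\Phi(p+x^B)$. In both placements, every bar of $H$ other than $e_1,e_2,e_3$ has the same length as in $p$. The lengths of $e_i$ in the two placements are $\|y-q_{e_i}\|$ and $\|x-p_{e_i}\|$ respectively. If these agree for $i=1,2$, then by the previous paragraph they agree for $i=3$.

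So Proposition \ref{prop:three} applies with $a_0=b_0=0$, $a_i=p_{e_i}$ and $b_i=q_{e_i}$. It gives $g\in\Gamma$ with $\Phi(p)_{e_1}=gp_{e_1}$. Such a $g$ exists for almost every $p\in O$, and $\Gamma$ is finite. Hence a single $g$ works on a set that is not null, and then on all of $O$ by analyticity. Thus $e_1\in F$, which is impossible since $e_1$ is a bar.
\end{proof}

\subsection{The role of 2-connectivity}

\begin{thm}\label{thm:linear}
Let $G$ be 2-connected and redundantly rigid, and let $\Phi:O\to O'$ be a length-preserving map of $G$. Then there is $g\in\Gamma$ such that $\Phi(p)=gp$ for all $p\in O$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:connected}, $\Phi$ is isometric on every edge of some spanning tree $T$. The vectors $p_e$, $e\in T$, are linear coordinates on $\C$. So $\Phi$ is the restriction of the invertible linear map $L:\C\to\C$ defined by $(Lp)_e=g_ep_e$ for $e\in T$.

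The identity $f_G(Lp)=f_G(p)$ holds on $O$. The set $\C_G\cap L^{-1}(\C_G)$ is the complement of finitely many subspaces of codimension two, so it is connected and dense. The identity extends to this set by analyticity, and then to all of $\C$ by continuity.

Now let $v\in V$ and $x\in X$, and put $p:=x^{\{v\}}$. Every edge of $G-v$ has length zero in $p$, and hence in $Lp$. Since $G-v$ is connected, $Lp=y^{\{v\}}$ for some $y\in X$. Thus $g_ex=y$ for every edge $e$ of $T$ at $v$. As $x$ and $v$ were arbitrary, $g_e=g_{e'}$ whenever $e,e'\in T$ share a vertex. Since $T$ is connected, all the $g_e$ are equal.
\end{proof}

\section{Characterising globally rigid graphs}\label{sec:proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{thm:DHN} and \ref{thm:main}]
Theorem \ref{thm:main}(ii) is Theorem \ref{thm:necessary}. For (i), let $G$ be 2-connected and redundantly rigid, so that in particular $G$ is rigid. By Lemma \ref{lem:sard}, for almost every $p$ the framework $(G,p)$ is infinitesimally rigid and every equivalent placement is $\Phi(p)$ for some length-preserving map $\Phi$. By Theorem \ref{thm:linear} we have $\Phi(p)\in\Gamma p$, so $(G,p)$ is globally rigid. By Lemma \ref{lem:open}, each such $p$ is an interior point of the set of globally rigid placements. The interior of this set is therefore conull, which proves (i).

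Theorem \ref{thm:DHN} follows because a null set has empty interior.
\end{proof}

\subsection{Spanning trees}

The proof above did not need to know which graphs are rigid. To state the result in purely combinatorial terms one needs the following theorem, due to Kitson and Power \cite{KP} for $\ell_p$-planes and to Dewar \cite{Dew} for all non-Euclidean normed planes. For analytic planes it also follows quickly from Proposition \ref{prop:connected}.

\begin{thm}\label{thm:trees}
A graph with $n\geq2$ vertices is rigid in $X$ if and only if it contains two edge-disjoint spanning trees.
\end{thm}

\begin{proof}
For almost every $p$ the functionals $d\ell_e(p)$ represent the same matroid on $E$, and its rank function is $r$. Call an edge set \emph{sparse} if it has at most $2j-2$ edges within any $j\geq 1$ vertices. Independent sets are sparse.

Conversely, let $C$ be a circuit of the matroid, viewed as a graph without isolated vertices. It is connected, since $r$ is additive over components, and $r(C-e)=r(C)$ for each of its edges $e$. Suppose $C$ is not rigid. The constant rank theorem gives analytic coordinates near a regular placement $p$ in which $f_C$ does not depend on the first coordinate. Small shifts of that coordinate are length-preserving maps $\Phi_t$ of $C$, and the placements $\Phi_t(p)$ are all distinct. However, by Proposition \ref{prop:connected} each $\Phi_t(p)$ is determined by a spanning tree of $C$ and an element of $\Gamma$ for each tree edge. This leaves only finitely many possibilities, a contradiction. So $C$ is rigid. It therefore has $2|V(C)|-1$ edges and is not sparse.

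Hence the independent sets are exactly the sparse sets. By a theorem of Nash-Williams \cite{NW}, these are the unions of two forests. The graph is rigid exactly when it contains such a set with $2n-2$ edges, that is, two edge-disjoint spanning trees.
\end{proof}

\begin{cor}
Let $G=(V,E)$ be a graph with $|V|\geq 2$ and let $X$ be an analytic normed plane. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is globally rigid in $X$.
\item Almost every placement of $G$ in $X$ is globally rigid.
\item $G$ is 2-connected, and for each $e\in E$ there are two edge-disjoint spanning trees in $G-e$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:trees}.
\end{proof}

\end{document}
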